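\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\res}{res}
\newcommand{\SLn}{\mathrm{SL}_n}
\newcommand{\GLn}{\mathrm{GL}_n}
\newcommand{\PGLn}{\mathrm{PGL}_n}
\newcommand{\can}{\mathrm{can}}
\newcommand{\PIC}{\mathcal{P}ic}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Cc}{\mathcal{C}}
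\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ee}{\mathcal{E}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Kk}{\mathcal{K}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Qq}{\mathcal{Q}}
\newcommand{\Tt}{\mathcal{T}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Yy}{\mathcal{Y}}
\newcommand{\Zz}{\mathcal{Z}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\sg}{{}^{\sigma}\!}

\begin{document}

\title[Non-archimedean mirror symmetry via Brauer groups]{Non-archimedean mirror symmetry for $\mathrm{SL}_n$ and $\mathrm{PGL}_n$ Higgs bundles via the Brauer group of the curve}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Maneval's non-archimedean topological mirror symmetry equates two gerbe-twisted $p$-adic integrals on moduli spaces of $\SLn$ and $\PGLn$ Higgs bundles of arbitrary degrees. We prove it without $SYZ$ duality. The $\PGLn$ integrand is the value of one Brauer class of the curve on one line bundle, and Lichtenbaum's duality reduces the comparison of Hitchin fibres to the orthogonality of characters of a finite group. The two fibre integrals are complex conjugate. They need not be equal, which leaves a gap in the earlier proof. We close it by showing that the total integrals are real.
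\end{abstract}

\maketitle

\section{Introduction}

\subsection{Hitchin systems and \texorpdfstring{$p$}{p}-adic integrals}

The moduli spaces of $\SLn$ and $\PGLn$ Higgs bundles on a curve are fibred over a common Hitchin base. Hausel and Thaddeus \cite{HT} found that a general fibre on one side parametrises trivialisations of a gerbe on the other side. This $SYZ$ duality led them to predict an equality of twisted stringy Hodge numbers in degrees prime to $n$. Groechenig, Wyss and Ziegler \cite{GWZ} obtained that equality from an identity of $p$-adic integrals, and Maulik and Shen \cite{MS} gave a sheaf-theoretic proof.

Using the measure of Carocci, Orecchia and Wyss \cite{COW}, Maneval \cite{Man} extended the $p$-adic identity to all degrees. In this article we give a more direct proof of her theorem.

\subsection{The mirror identity}\label{setting}

Let $F$ be a finite extension of $\QQ_p$, with ring of integers $\Oo_F$, uniformiser $\varpi$ and residue field $k$. Let $n\geq 2$ be prime to $p$. Let $\Cc$ be a smooth projective curve over $\Oo_F$ with geometrically connected fibres of genus $g\geq2$, and suppose that $\mu_n$ and $\Gamma=\PIC^0_{\Cc}[n]$ are constant. Let $D$ be a relative effective divisor with $D\sim K_\Cc$ or $\deg D>2g-2$.

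Choose line bundles $L$, $L_e$, $N$ on $\Cc$ of degrees $d$, $e$, $1$, and put
$$\Dd=\Oo_\Cc\big(-\tfrac{n(n-1)}2D\big),\quad d'=d+\deg\Dd,\quad e'=e+\deg\Dd,\quad L'=L\otimes\Dd,\quad L_0=L'\otimes N^{-d'}.$$
Let $M^L_{\SLn}$ be the moduli space of semi-stable Higgs bundles $(E,\theta\colon E\to E(D))$ of rank $n$ with $\det E\simeq L$ and $\tr\theta=0$. Let $M^e_{\PGLn}=M^{L_e}_{\SLn}/\Gamma$. The functions and measures below are recalled in Section \ref{prelim}.

\begin{theorem}[Non-archimedean topological mirror symmetry, {\cite[Theorem 4.4]{Man}}]\label{main}
For all $d,e\in\ZZ$,
$$\int_{M^L_{\SLn}(\Oo_F)^\sharp}f_\alpha^{e'}\ \mu_{\can}
=\int_{M^e_{\PGLn}(\Oo_F)^\sharp}f_{\alpha_N}^{d'}\cdot f_L\ \mu_{\can},
\qquad f_L=\exp\big(2\pi i\,\langle\beta_{L_e}(-),\delta(L_0)\rangle_\Gamma\big).$$
\end{theorem}

\subsection{About the proof}

As in \cite{GWZ,Man}, we integrate along the Hitchin fibres. Let $Y\to C=\Cc_F$ be a smooth spectral curve. A rational point $x$ of $\PIC_Y$ has an obstruction $o(x)\in\QQ/\ZZ$ to being a line bundle on $Y$. A rational point $y$ of $\PIC_Y/\PIC^0_C$ has a similar obstruction $b(y)\in\Br(C)$. The two integrands are the exponentials of $e'o(x)$ and $(L',b(y))$, where $(-,-)$ evaluates Brauer classes on divisors. The comparison of fibres, including that of their volumes, rests on one statement.

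\begin{proposition}[Duality, Proposition \ref{duality}]
The pairs $(\Nm x,o(x))$ and the pairs $(b(y),\deg y)$ form exact annihilators in the dual finite groups $\Pic(C)/n\oplus\frac1n\ZZ/\ZZ$ and $\Br(C)[n]\oplus\ZZ/n$.
\end{proposition}

It follows quickly from the Deligne pairing and from Lichtenbaum's form of Tate duality for curves \cite{Lic}. It replaces the two $SYZ$ isomorphisms of \cite{Man}, together with the torsors of trivialisations and theta groups behind them. It also replaces the duality of Prym varieties and the results of \cite{GWZ} on gerbes over abelian varieties and on self-dual isogenies.

Summing over these finite groups shows that the two fibre integrals are \emph{complex conjugate}. The proof in \cite{Man} asserts that they are equal, on the ground that both integrands are $1$ when both fibres have a rational point. Appendix \ref{example} shows that this can fail. Either proof therefore needs the following supplement.

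\begin{proposition}[Reality, Proposition \ref{real}]
The left-hand side of Theorem \ref{main} is real.
\end{proposition}

This is immediate if $(d,n)=1$ or $L=\Oo_\Cc$, the cases from which \cite{Man} draws cohomological consequences (Remark \ref{easy}). In general we prove it by transposing matrices in a local model.

Opposite phases on dual Hitchin fibres were found by Gratien and Pig\'e \cite[Theorem 2.24]{GP} in their work on the weighted fundamental lemma. They use the Poincar\'e biextension, of which the Deligne pairing is a form, and Lemma \ref{reciprocity} is a counterpart of their phase formula. Our finite Fourier transform is analogous to the one on 't~Hooft fluxes in \cite{VW}. The local model is an integral version of a construction well known in characteristic zero \cite{GM,Sim,Dav}. The way we make its equation quadratic comes from \cite[\S11.2]{VdB}.

\subsection{Organisation of the article}

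Section \ref{prelim} contains definitions and classical results. We prove the duality in Section \ref{section duality} and integrate in Section \ref{section integrals}. These two sections take the place of the argument of \cite{Man}. Section \ref{section real} supplies the missing reality statement.

\section{Preliminaries}\label{prelim}

We write $\chi(t)=\exp(2\pi it)$ for $t\in\QQ/\ZZ$, and $J=\PIC^0_C$. A bar denotes base change to $\bar F$. The letters $\sigma,\tau$ run through $\mathrm{Gal}(\bar F/F)$, and data indexed by them are inflated from a finite Galois extension. Since $C$ has a line bundle of degree one, $\PIC_C(F)=\Pic(C)$.

\subsection{Twisted line bundles}

Let $X$ be $\Spec F$ or a smooth projective geometrically connected curve over $F$. A \emph{twist} $B$ on $X$ is a family of line bundles $B_\sigma$ on $\bar X$ with associative isomorphisms $m_{\sigma,\tau}\colon B_\sigma\otimes\sg B_\tau\to B_{\sigma\tau}$. A \emph{$B$-line bundle} is a line bundle $\Yy$ on $\bar X$ with isomorphisms $v_\sigma\colon B_\sigma\otimes\sg\Yy\to\Yy$ such that
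\begin{equation}\label{twisted}
v_\sigma\circ(1\otimes\sg v_\tau)=v_{\sigma\tau}\circ(m_{\sigma,\tau}\otimes1).
\end{equation}

A twist is a descent datum on the trivial $\GG_m$-gerbe over $\bar X$, and a $B$-line bundle is a section of the descended gerbe. Thus $B$ has a class $[B]\in\Br(X)$, additive under tensor product, which vanishes exactly when a $B$-line bundle exists. Every class arises in this way, because $\Br(\bar X)=0$. A $2$-cocycle $c$ with values in $\bar F^\times$ is a twist with trivial $B_\sigma$, and we write $cB=(B_\sigma,c_{\sigma,\tau}m_{\sigma,\tau})$.

\subsection{Two pairings}

Let $X$ be a curve as above. For $M=\Oo(\sum n_zz)\in\Pic(X)$ and $\xi\in\Br(X)$, put $(M,\xi)=\sum n_z\inv_{F(z)}(\xi|_z)$. If $\xi$ comes from $\Br(F)$, this is $\deg M\cdot\inv\xi$. For a finite cover $\pi$ we have $(M,\pi^*\xi)=(\Nm M,\xi)$.

\begin{theorem}[Lichtenbaum \cite{Lic}]\label{lichtenbaum}
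This pairing identifies $\Br(X)$ with the group of continuous homomorphisms $\Pic(X)\to\QQ/\ZZ$. In particular, $\Br(X)[n]$ is dual to the finite group $\Pic(X)/n$.
\end{theorem}

The Deligne pairing \cite[\S1.3]{Del} attaches an $\bar F$-line $\langle M,M'\rangle$ to two line bundles on $\bar X$. It is bimultiplicative, functorial for isomorphisms and compatible with Galois conjugation. Scalar automorphisms $s,s'$ of $M,M'$ act on it by $s^{\deg M'}s'^{\deg M}$, and there are canonical identifications
$$\langle\Oo(z),M'\rangle=M'|_z,\qquad\langle M,\pi^*M'\rangle=\langle\Nm M,M'\rangle.$$
If $M$ is defined over $F$ and $B$ is a twist on $X$, the lines $\langle M,B_\sigma\rangle$ form a twist $\langle M,B\rangle$ on $\Spec F$. For $M=\Oo(z)$ with $z$ a closed point, it is the corestriction of $B|_z$. Corestriction preserves Hasse invariants, so
\begin{equation}\label{evaluation}
(M,[B])=\inv\,[\langle M,B\rangle].
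\end{equation}

\subsection{Gerbe functions}\label{functions}

The sign $\sharp$ selects the $\Oo_F$-points whose generic fibre is geometrically stable and, on the $\PGLn$ side, is a free $\Gamma$-orbit. We write out the functions of \cite{Man} on these sets in terms of cocycles.

The gerbe $\alpha$ is the $\GG_m$-gerbe of Higgs bundles over their moduli space. Represent a stable $F$-point $x$ by a Higgs bundle $E$ on $\bar C$, and choose isomorphisms $u_\sigma\colon\sg E\to E$. Then $u_\sigma\circ\sg u_\tau=c_{\sigma,\tau}u_{\sigma\tau}$ for a scalar cocycle $c$. We put
$$o(x)=\inv[c],\qquad f_\alpha(x)=\chi(o(x)).$$

For $\gamma\in\Gamma$, let $L_\gamma$ be the corresponding line bundle. Its extension to $\PIC^1_\Cc$ along the Abel--Jacobi map is $M\mapsto\langle M,L_\gamma\rangle$. Choose generators of the fibres $\langle N,L_\gamma\rangle$, and let $\psi_{\gamma,\gamma'}\colon L_\gamma\otimes L_{\gamma'}\to L_{\gamma\gamma'}$ be the isomorphisms that respect them. These make $\Gamma$ act on $\alpha$, and the quotient gerbe is $\alpha_N$.

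Represent $y\in M^e_{\PGLn}(\Oo_F)^\sharp$ by a Higgs bundle $E$ on $\bar C$ of determinant $L_e$. There are unique $\gamma_\sigma\in\Gamma$ admitting isomorphisms $v_\sigma\colon L_{\gamma_\sigma}\otimes\sg E\to E$, and
\begin{equation}\label{alphaN}
v_\sigma\circ(1\otimes\sg v_\tau)=c_{\sigma,\tau}\,v_{\sigma\tau}\circ(\psi_{\gamma_\sigma,\gamma_\tau}\otimes1)
\end{equation}
for a scalar cocycle $c$. This cocycle represents $y^*\alpha_N$, so $f_{\alpha_N}(y)=\chi(\inv[c])$. The cocycle $(\gamma_\sigma)$ represents the class $\beta_{L_e}(y)\in H^1(F,\Gamma)$ of the $\Gamma$-torsor above $y$.

Finally, choose $M$ on $\bar C$ with $M^n\simeq L_0$. The cocycle $\delta_\sigma=\sg M\otimes M^{-1}$ represents the Kummer class $\delta(L_0)\in H^1(F,\Gamma)$. The Deligne pairing of two bundles of degree zero depends only on their isomorphism classes. Hence $\langle L_0,L_\gamma\rangle=\langle M,L_\gamma^n\rangle=\langle M,\Oo\rangle$ has a canonical generator $t_\gamma(M)$, multiplicative in $\gamma$. The Weil pairing $e_n$ is given by
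\begin{equation}\label{weil}
t_\gamma(M\otimes L_{\gamma'})=e_n(\gamma',\gamma)\,t_\gamma(M).
\end{equation}
The pairing in $f_L$ is the cup product $\langle\beta_{L_e}(y),\delta(L_0)\rangle_\Gamma=\inv\,[e_n(\delta_\sigma,\gamma_\tau)]$.

\begin{remark}
The sign of the Weil pairing is a convention, left implicit in \cite{Man}. Ours is the one that makes $f_{\alpha_N}^{d'}f_L$ independent of the auxiliary bundle $N$ (Lemma \ref{integrand}), as \cite[Lemma 4.2]{Man} requires.
\end{remark}

\subsection{Canonical measures}

Let $\Hh$ be the $\Oo_F$-stack of all $\PGLn$-Higgs bundles. The $\PGLn$ moduli stack and the rigidified $\SLn$ moduli stack are \'etale over it. Consider the line bundle
$$\Kk=\det R\Gamma\big(\Cc,\ \End_0E\xrightarrow{[\theta,-]}\End_0E(D)\big)$$
on $\Hh$. It is the bundle of top forms wherever $\HH^0=\HH^2=0$, in particular at semi-stable points with trivial stabiliser. On the two moduli stacks it is therefore the canonical bundle whose local generators define the finite measures $\mu_{\can}$ of \cite[\S3.1]{COW}. For a global generator $\omega$ of $\Kk$, the definition reads $\mu_{\can}=|\omega|$.

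\subsection{Spectral curves}\label{spectral}

We use the following standard facts \cite{BNR,Nit,Sim}. The Hitchin maps to $\Aa=\bigoplus_{i=2}^nH^0(\Cc,\Oo(iD))$ are proper. Over $F$, the moduli spaces are irreducible and the locus $\Aa^{\mathrm{sm}}$ of smooth spectral curves is dense.

Every spectral curve $\pi\colon Y\to C$ has $\pi_*\Oo_Y=\bigoplus_{i=0}^{n-1}\Oo(-iD)$. Hence $H^0(\pi^*M)=H^0(M)$ when $\deg M=0$. So $Y$ is geometrically connected, and $\pi^*$ is fully faithful on the groupoid of line bundles.

Fix $a\in\Aa^{\mathrm{sm}}(F)$. The functor $\Yy\mapsto\pi_*\Yy\otimes\Oo((n-1)D)$ identifies line bundles on $\bar Y$ with Higgs bundles of characteristic polynomial $a$. These are all stable, and the determinant is $\Nm\Yy\otimes\Dd^{-1}$. Put $G=\PIC_Y/\pi^*J$, graded by degree. The $\SLn$ and $\PGLn$ Hitchin fibres are
$$X_a=\Nm^{-1}(L')\subset\PIC_Y\qquad\text{and}\qquad Z_a=G^{e'}.$$
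They are torsors under $P=\ker\Nm$ and $Q=G^0$. As $\Nm\circ\pi^*=n$, the natural map $\Phi\colon P\to Q$ is an \'etale isogeny with kernel $\Gamma$.

\section{Duality on a spectral curve}\label{section duality}

We keep the notation of \S\ref{spectral}.

\subsection{The integrands as Brauer classes}

A point $x\in\PIC_Y(F)$ is represented by a $c$-line bundle for a scalar cocycle $c$. Setting $o(x)=\inv[c]$ defines a homomorphism $o\colon\PIC_Y(F)\to\QQ/\ZZ$, which agrees on $X_a(F)$ with the function of \S\ref{functions}.

Let $y\in G(F)$ be represented by $\Yy$. Choose line bundles $B_\sigma$ of degree zero on $\bar C$ and isomorphisms $v_\sigma\colon\pi^*B_\sigma\otimes\sg\Yy\to\Yy$. As $\pi^*$ is fully faithful, \eqref{twisted} defines a twist $B$ on $C$ for which $\Yy$ is a $\pi^*B$-line bundle. Replacing $\Yy$ by $\Yy\otimes\pi^*M$ multiplies $B$ by a twist that admits the line bundle $M$. We thus obtain a homomorphism
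$$b\colon G(F)\longrightarrow\Br(C),\qquad b(y)=[B].$$
Both $o$ and $b$ vanish on $\Pic(Y)$.

\begin{lemma}\label{formal}
\begin{enumerate}
\item If $\xi\in\Br(F)$ vanishes on $Y$, then $\inv\xi$ is a value of $o$. If $\xi\in\Br(C)$ vanishes on $Y$, then $\xi$ is a value of $b$.
\item A point $y\in G(F)$ comes from $\PIC_Y(F)$ if and only if $b(y)\in\Br(F)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Represent $\xi$ by a twist, scalar in the first case. Its pullback to $Y$ admits a line bundle, which represents the required point.

(2) Necessity is clear. If $[B]=[c]$, there is a $c^{-1}B$-line bundle $M$. After tensoring by a power of $N$, it has degree zero. Then $\Yy\otimes\pi^*M^{-1}$ is a $c$-line bundle representing $y$.
\end{proof}

\begin{lemma}[The $\PGLn$ integrand]\label{integrand}
For $y\in Z_a(F)$ we have $f_{\alpha_N}(y)^{d'}f_L(y)=\chi\big((L',b(y))\big)$.
\end{lemma}

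\begin{proof}
By \eqref{alphaN}, $b(y)=[c]+[B]$ with $B=(L_{\gamma_\sigma},\psi_{\gamma_\sigma,\gamma_\tau})$. We pair this with $L'=N^{d'}\otimes L_0$, using \eqref{evaluation}. First, $(L',[c])=d'\inv[c]$. Next, $(N,[B])=0$ by the choice of $\psi$. Finally, by \eqref{weil}, the twist $\langle L_0,B\rangle$ is the cocycle $e_n(\delta_\sigma,\gamma_\tau)$ when written in the generators $t_{\gamma_\sigma}(M)$.
\end{proof}

\subsection{Reciprocity and duality}

\begin{lemma}[Reciprocity]\label{reciprocity}
For $x\in\PIC_Y(F)$ and $y\in G(F)$,
$$(\Nm x,b(y))+\deg y\cdot o(x)=0.$$
\end{lemma}

\begin{proof}
Represent $x$ by a $c$-line bundle $(\Xx,u)$, $y$ by a $\pi^*B$-line bundle $(\Yy,v)$, and $\Nm x$ by a line bundle $M$ on $C$. As $\deg B_\sigma=0$, the identification $\langle\sg\Xx,\pi^*B_\sigma\rangle=\langle M,B_\sigma\rangle$ does not depend on the choice of an isomorphism $\Nm\sg\Xx\simeq\bar M$. The line $\langle\Xx,\Yy\rangle$ therefore carries isomorphisms
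$$w_\sigma=\langle u_\sigma,v_\sigma\rangle\colon\langle M,B_\sigma\rangle\otimes\sg\langle\Xx,\Yy\rangle\longrightarrow\langle\Xx,\Yy\rangle.$$
By functoriality,
$$w_\sigma\circ(1\otimes\sg w_\tau)=c_{\sigma,\tau}^{\deg y}\ w_{\sigma\tau}\circ(\langle1,m_{\sigma,\tau}\rangle\otimes1).$$
So the twist $c^{\deg y}\langle M,B\rangle$ admits a line bundle, and its class is zero. Now apply \eqref{evaluation}.
\end{proof}

Taking $y=\pi^*N$ shows that $n$ kills $o$. Taking $x\in\pi^*\Pic(C)$ shows, by Theorem \ref{lichtenbaum}, that $n$ kills $b$. We can thus define subgroups
\begin{align*}
H&=\{(\Nm x,\,o(x)) : x\in\PIC_Y(F)\}\ \subset\ \Pic(C)/n\oplus\tfrac1n\ZZ/\ZZ,\\
H'&=\{(b(y),\,\deg y) : y\in G(F)\}\ \subset\ \Br(C)[n]\oplus\ZZ/n.
\end{align*}
By Theorem \ref{lichtenbaum}, the ambient groups are dual under $(M,j)\cdot(\xi,m)=(M,\xi)+mj$.

\begin{proposition}[Duality]\label{duality}
The subgroups $H$ and $H'$ are the annihilators of each other.
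\end{proposition}

\begin{proof}
Lemma \ref{reciprocity} gives $H'\subset H^\perp$. Let $(\xi,m)\in H^\perp$. For $x\in\Pic(Y)$ we have $o(x)=0$, so $(x,\pi^*\xi)=(\Nm x,\xi)=0$. Hence $\pi^*\xi=0$ by Theorem \ref{lichtenbaum}, and $\xi$ is a value of $b$. After subtracting an element of $H'$, we may assume that $\xi=0$.

Write $\deg\Pic(Y)=I\ZZ$. The class of invariant $1/I$ in $\Br(F)$ pairs trivially with $\Pic(Y)$, so it vanishes on $Y$. Thus $1/I$ is a value of $o$, and $I$ divides $m$. So $m=\deg y$ for some $y\in\Pic(Y)$, and $(0,m)\in H'$.
\end{proof}

For $M\in\Pic(C)$, the bundle $\pi^*M$ has norm $M^n$ and degree $n\deg M$, and it is killed by $o$ and $b$. Translating by such bundles, we see that
\begin{equation}\label{slices}
o(X_a(F))=\{j : (L',j)\in H\},\qquad b(Z_a(F))=\{\xi : (\xi,e')\in H'\}.
\end{equation}
Likewise $H_0=o(P(F))$ is $\{j : (0,j)\in H\}$, and $H_0'=b(Q(F))$ is $\{\xi : (\xi,0)\in H'\}$. The proposition gives $H_0=(\mathrm{pr}_2H')^\perp$ and $H_0'=(\mathrm{pr}_1H)^\perp$. Therefore
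\begin{equation}\label{orders}
|H'|=n\,|H_0'|/|H_0|,\qquad \Nm\PIC_Y(F)=\{M\in\Pic(C) : (M,H_0')=0\}.
\end{equation}

\section{Comparison of the \texorpdfstring{$p$}{p}-adic integrals}\label{section integrals}

\subsection{Integration along the fibres}

Consider the free $\Oo_F$-module $\ft=\bigoplus_{i=1}^{n-1}H^1(\Cc,\Oo(-iD))$. For $a\in\Aa^{\mathrm{sm}}(F)$ we have $\ft\otimes F=\mathrm{Lie}\,P=\mathrm{Lie}\,Q$. A generator $\omega_\ft$ of $\det\ft^\vee$ thus gives invariant measures on $P(F)$, on $Q(F)$ and on their torsors. Let $\omega_\Aa$ be a generator of $\det\Aa^\vee$.

\begin{lemma}\label{measure}
The bundle $\Kk$ is trivial. Above $\Aa^{\mathrm{sm}}(F)$, both canonical measures equal $|\omega_\Aa\wedge\omega_\ft|$.
\end{lemma}

\begin{proof}
The inclusion $\Oo\subset\Oo(D)$ gives $\Kk^{-1}\simeq\det H^0(D,\End_0E(D)|_D)$. Up to a constant line, this is the norm along $D$ of $\det\End_0E$, which is canonically trivial. Let $\omega$ be a generator of $\Kk$.

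Let $Y_\Aa$ be the universal spectral curve. The quotient $\Zz=\PIC^{e'}_{Y_\Aa/\Aa}/\PIC^0_\Cc$ is open in $\Hh$ and has trivial stabilisers. It is smooth over $\Aa$, with relative tangent bundle $\ft\otimes\Oo_\Zz$. Its dimension over $\Oo_F$ is $(n^2-1)\deg D$, so Riemann--Roch gives $\HH^2=0$ on $\Zz$. Hence $\omega=u\cdot\omega_\Aa\wedge\omega_\ft$ for a unit $u$ on $\Zz$. The generic fibre of $\Zz\to\Aa$ is proper and geometrically connected, so $u$ is a rational function on $\Aa$.

A spectral curve with a smooth point has line bundles of every degree. So a point outside the image of $\Zz$ has identically vanishing discriminant. Evaluating at two general points of the curve shows that this condition has codimension at least two in both fibres of $\Aa\to\Spec\Oo_F$. Thus $u$ has no zero or pole on the affine space $\Aa$, and $u\in\Oo_F^\times$. This settles the $\PGLn$ side in every degree. The $\SLn$ side follows by \'etale pullback.
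\end{proof}

The next statement is \cite[Lemma 6.15]{GWZ}. Here it follows from the same duality.

\begin{lemma}\label{volumes}
We have $\vol P(F)=\vol Q(F)$.
\end{lemma}

\begin{proof}
The map $\Phi$ locally preserves the measures and has kernel $\Gamma$. So we must show that $[Q(F):\Phi P(F)]=|\Gamma|$. Let $\tilde J=\PIC^0_Y(F)$, and let $Q'$ be its image in $Q(F)$.

The pairing $(M,b(y))$ on $J(F)\times Q(F)$ has left kernel $\Nm\tilde J$, by \eqref{orders}. By Theorem \ref{lichtenbaum}, the annihilator of $J(F)$ in $\Br(C)$ is $\Br(F)$. So the right kernel is $Q'$, by Lemma \ref{formal}. Hence $[Q(F):Q']=[J(F):\Nm\tilde J]$. Moreover,
$$Q'/\Phi P(F)=\tilde J/(P(F)+\pi^*J(F))\simeq\Nm\tilde J/nJ(F).$$
The total index is $[J(F):nJ(F)]$. This equals $|J(F)[n]|=|\Gamma|$, since $J(F)$ has a pro-$p$ subgroup of finite index.
\end{proof}

\subsection{Proof of the mirror identity}

\begin{theorem}[Fibrewise mirror symmetry]\label{conjugate}
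For $a\in\Aa(\Oo_F)\cap\Aa^{\mathrm{sm}}(F)$,
$$\int_{X_a(F)}f_\alpha^{e'}\ |\omega_\ft|=\overline{\int_{Z_a(F)}f_{\alpha_N}^{d'}f_L\ |\omega_\ft|}.$$
Consequently, the two sides of Theorem \ref{main} are complex conjugate.
\end{theorem}

\begin{proof}
Let $\nu=\vol P(F)=\vol Q(F)$. The non-empty fibres of $o$ on $X_a(F)$ have volume $\nu/|H_0|$, and those of $b$ on $Z_a(F)$ have volume $\nu/|H_0'|$. By Proposition \ref{duality}, the indicator function of $H$ is the average of the characters in $H'$. Using \eqref{slices} and \eqref{orders}, we get
\begin{align*}
\int_{X_a(F)}f_\alpha^{e'}\ |\omega_\ft|
&=\frac{\nu}{|H_0|}\sum_{j\in\frac1n\ZZ/\ZZ}\chi(e'j)\cdot\frac1{|H'|}\sum_{(\xi,m)\in H'}\chi\big(-(L',\xi)-mj\big)\\
&=\frac{\nu}{|H_0'|}\sum_{\xi\,:\,(\xi,e')\in H'}\chi\big(-(L',\xi)\big)
=\int_{Z_a(F)}\chi\big(-(L',b(y))\big)\,|\omega_\ft|.
\end{align*}
Lemma \ref{integrand} gives the first assertion. By properness, all $F$-points of $X_a$ and $Z_a$ are integral. The locus of singular spectral curves has measure zero in both moduli spaces. So the second assertion follows from Lemma \ref{measure} and Fubini's theorem.
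\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The two sides are conjugate, and the left one is real by Proposition \ref{real}.
\end{proof}

\begin{remark}\label{easy}
Reality is immediate in three cases. If $(d,n)=1$, then $\alpha$ is defined on the whole moduli space, so $f_\alpha=1$ because $\Br(\Oo_F)=0$. If $n$ divides $2e'$, the integrand is $\pm1$. If $L^2\simeq M^n$, the automorphism $E\mapsto E^\vee\otimes M$ preserves $\mu_{\can}$ and inverts $f_\alpha$.
\end{remark}

\section{Reality of the \texorpdfstring{$p$}{p}-adic integrals}\label{section real}

\begin{proposition}[Reality]\label{real}
For every $j\in\QQ/\ZZ$, the subsets $\{o=j\}$ and $\{o=-j\}$ of $M^L_{\SLn}(\Oo_F)^\sharp$ have the same volume. Hence the integral of any power of $f_\alpha$ is real.
\end{proposition}

We prove this on the set $T^L$ of points that reduce to a given $x_0\in M^L_{\SLn}(k)$. Below, $F'$ denotes a finite Galois extension of $F$, with ring of integers $\Oo'$ and maximal ideal $\fm'$.

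It is convenient to let the determinant and the trace vary. Let $T$ be the set of generically stable $\Oo_F$-points of the $\GLn$ moduli space that reduce to $x_0$. The group $T^1$ of rank one Higgs bundles with trivial reduction is pro-$p$, hence uniquely $n$-divisible. So tensor product identifies $T^L\times T^1$ with $T$, and it does not change $o$.

Give $T$ the product of $\mu_{\can}$ with a suitable Haar measure. As $\End=\End_0\oplus\Oo$, this measure has the following description. At a point with an integral model $\Ff$ over $\Oo'$, it is given by a top form generating the lattice
\begin{equation}\label{lattice}
\det R\Gamma\big(\End\Ff\to\End\Ff(D)\big).
\end{equation}
Here $\HH^0$ of the generic fibre is trivialised by the identity, and $\HH^2$, when non-zero, by the trace. It suffices to find a measure-preserving bijection $\iota\colon T\to T$ with $o\circ\iota=-o$.

\subsection{The deformation complex}

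A geometrically stable Higgs bundle over a finite extension of $k$ lifts to the corresponding unramified extension of $\Oo_F$. Indeed, the obstructions lie in $\HH^2$, which vanishes if $\deg D>2g-2$. If $D\sim K_\Cc$, the trace identifies them with the obstructions to lifting $\tr\theta$, which vanish.

Choose one stable factor of $x_0$ in each Frobenius orbit. It descends to its field of moduli, since finite fields have trivial Brauer group. Lift it to the corresponding unramified extension $\Oo_i$, and restrict scalars to $\Oo_F$. Summing with multiplicities, we obtain a Higgs bundle $(\Ee,\theta)$ on $\Cc$ whose special fibre is the polystable bundle $x_0$. It carries an action of
$$R=\textstyle\prod_i\Mat_{m_i}(\Oo_i),\qquad\text{with }R/\varpi=\End(\Ee_k,\theta).$$

Cover the formal completion of $\Cc$ by two affine opens $U_0,U_1$, with intersection $U_{01}$. Put $\fg=\End\Ee$, $\fg_D=\fg\otimes\Oo(D)$ and
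$$A^0=\fg(U_0)\oplus\fg(U_1),\qquad A^1=\fg(U_{01})\oplus\fg_D(U_{01}),\qquad
A^2=\frac{\fg_D(U_{01})}{\fg_D(U_0)}\oplus\frac{\fg_D(U_{01})}{\fg_D(U_1)}.$$
We multiply elements of $A$ as $2\times2$ matrices: $A^0$ and $A^2$ are diagonal, and $(\varphi,\eta)\in A^1$ is $\left(\begin{smallmatrix}0&\varphi\\\eta&0\end{smallmatrix}\right)$. The algebra $R$ embeds diagonally in $A^0$. Let $\Theta=(1,\theta)\in A^1$.

Suppose that $\Theta'=(\varphi,\eta)\in\Theta+\fm'\otimes A^1$ has square zero. Then $\varphi\eta$ and $\eta\varphi$ are Higgs fields on $U_0$ and $U_1$, and $\varphi$ glues them to a Higgs bundle on $\Cc_{\Oo'}$. Every deformation of $\Ee_k$ over $\Oo'$ arises in this way. Morphisms between the generic fibres of $\Theta'$ and $\Theta''$ are the elements $f\in A^0\otimes F'$ with $f\Theta'=\Theta''f$.

With the graded commutator $[\Theta',-]$ as differential, $A\otimes\Oo'$ computes the hypercohomology in \eqref{lattice}. To see this, treat $\eta$ and the two local Higgs fields as independent unknowns. Eliminating the local Higgs fields gives $A$, while eliminating $\eta$ gives the \v{C}ech complex.

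Put $\partial=[\Theta,-]$. Then $H^0(A)=R$, and $H^1(A)$ is free because all endomorphisms of $(\Ee_k,\theta)$ lift. If $\deg D>2g-2$, then $H^2(A)=0$. If $D\sim K_\Cc$, let $\res\colon K_\Cc(U_{01})\to H^1(K_\Cc)=\Oo_F$ be the projection, and put $\Tr(c_0,c_1)=\res\tr(c_0-c_1)$ on $A^2$. For $z=(\varphi,\eta)$ and $z'=(\varphi',\eta')$ we have
\begin{equation}\label{alternating}
\Tr(zz')=\lambda(z,z')-\lambda(z',z),\qquad\text{where }\lambda(z,z')=\res\tr(\varphi\eta').
\end{equation}
By Serre duality, $\Tr$ identifies $H^2(A)$ with $R^\vee$ and gives a perfect pairing on $H^1(A)$.

The ring $R\otimes R^{\mathrm{op}}$ is a product of matrix algebras over complete discrete valuation rings. Hence surjections of complete torsion-free $R$-bimodules split, and we can choose bimodule decompositions
$$A^0=R\oplus W^0,\qquad A^1=\partial W^0\oplus V\oplus W^1,\qquad A^2=\partial W^1\oplus V^2.$$
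Here $\partial$ is injective on $W^0$ and $W^1$, and $V$, $V^2$ consist of cocycles representing $H^1(A)$, $H^2(A)$. For $v\in V$, let $q(v)$ be the $V^2$-component of $v^2$.

\subsection{A quadratic local model}

\begin{lemma}\label{quadratic}
There are bimodule maps $z_l\colon V^{\otimes_Rl}\to V\oplus W^1$ for $l\geq1$, with $z_1$ the inclusion, such that $z(v)=\sum_lz_l(v^{\otimes l})$ satisfies $(\Theta+z(v))^2=q(v)$.
\end{lemma}

\begin{proof}
The term of degree $l$ in $(\Theta+z)^2$ is $\partial z_l+s_l$, where $s_l=\sum_{i+j=l}z_iz_j$. We choose the $W^1$-component of $z_l$ so as to cancel the $\partial W^1$-component of $s_l$. This suffices if $V^2=0$. If $D\sim K_\Cc$ and $l\geq3$, we first adjust the $V$-component of $z_{l-1}$ to make $\Tr s_l=0$. This does not affect the lower terms, and it kills the $V^2$-component of $s_l$ because $s_l$ is $R$-linear.

To find the adjustment, consider the linear forms $\phi$ on $V^{\otimes_Rl}$ with $\phi(r\,\cdot)=\phi(\cdot\,r)$ for all $r\in R$. The rotation $(\rho\phi)(v_1,\dots,v_l)=\phi(v_l,v_1,\dots,v_{l-1})$ acts on them. By \eqref{alternating},
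$$\Tr s_l=\sum_{i+j=l}(1-\rho^i)\,\lambda(z_i,z_j)=(1-\rho)\phi$$
for some such $\phi$. The pairing on $V$ is perfect, so $\phi=\Tr\big(v_1\,w(v_2,\dots,v_l)\big)$ for a bimodule map $w\colon V^{\otimes_R(l-1)}\to V$. Subtracting $w$ from $z_{l-1}$ subtracts $\Tr(z_1w+wz_1)=(1-\rho)\phi$ from $\Tr s_l$.
\end{proof}

Let $\Qq$ be the category whose objects are the $v\in\fm'\otimes V$ with $q(v)=0$, for varying $F'$. Its morphisms $v\to w$ are the $r\in R\otimes\bar F$ with $rv=wr$. Let $E_v$ be the geometric generic fibre of $\Theta+z(v)$. Let $\Tt$ be the category of semi-stable Higgs bundles on $\bar C$ whose moduli point is integral and reduces to $x_0$.

\begin{lemma}\label{equivalence}
The assignment $v\mapsto E_v$ is a Galois-equivariant $\bar F$-linear equivalence $\Qq\to\Tt$.
\end{lemma}

\begin{proof}
\emph{Full faithfulness.} Let $f=r+c$, with $r\in R\otimes F'$ and $c\in W^0\otimes F'$. Then $f$ is a morphism $E_v\to E_w$ if and only if $\partial c=fz(v)-z(w)f$. The term $rz(v)-z(w)r$ has no component in $\partial W^0$. Projecting to $\partial W^0$ and comparing $\varpi$-adic norms therefore forces $c=0$. Next, with $\epsilon=rv-wr$,
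\begin{equation}\label{telescope}
rz(v)-z(w)r=\sum_{i,j\geq0}z_{i+j+1}(w^{\otimes i}\otimes\epsilon\otimes v^{\otimes j}).
\end{equation}
This has the same norm as $\epsilon$, so it vanishes if and only if $\epsilon$ does.

\emph{Essential surjectivity.} An object of $\Tt$ has a semi-stable model $\Ff$ over some $\Oo'$, by semi-stable reduction \cite[Theorem A.8]{AHH}. Let $\Ff_1\subset\dots\subset\Ff_s=\Ff$ be the preimages of a geometric Jordan--H\"older filtration of the special fibre. Adjoin an $s$-th root $t$ of a uniformiser, and replace $\Ff$ by $\sum_it^i\Ff_i$. The special fibre becomes the associated graded, which is $x_0$. So our object is given by some $\Theta'\in\Theta+\fm'\otimes A^1$.

Conjugation by $1+c$, with $c\in\fm'\otimes W^0$, changes $\Theta'$ by $-\partial c$ plus smaller terms. By successive approximation, we can remove the $\partial W^0$-component of $\Theta'-\Theta$. The $\partial W^1$-component of the equation $\Theta'^2=0$ then determines $\Theta'-\Theta$ from its $V$-component, again by successive approximation. Finally, $v\mapsto\mathrm{pr}_Vz(v)$ is an integral power series with linear term the identity, so it is a bijection of $\fm'\otimes V$. Hence $\Theta'=\Theta+z(v)$ for some $v$, and $q(v)=\Theta'^2=0$.
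\end{proof}

\subsection{Transposition}

Write $r\mapsto r^*$ for matrix transposition on $R$, and also for the induced map on $V^2$, which is $R^\vee$ or zero.

\begin{lemma}\label{transpose}
There is an $\Oo_F$-linear bijection $v\mapsto v^*$ of $V$ with $(rvr')^*=r'^*v^*r^*$ and $q(v^*)=q(v)^*$.
\end{lemma}

\begin{proof}
If $D\sim K_\Cc$, we ask for $\Tr(w^*v^*)=\Tr(vw)$. This gives $\Tr(r^*v^*v^*)=\Tr(rv^2)$, which is the condition on $q$.

After an unramified extension, $R$ is a product of matrix algebras indexed by the stable factors of $x_0$, and $V=\bigoplus_{i,j}V_{ij}\otimes\Mat_{m_i\times m_j}$. Let $n_i$ be the ranks of the factors. For $i\neq j$, both $V_{ij}$ and $V_{ji}$ have rank $n_in_j\deg D$, by Riemann--Roch. Define $*$ by transposing the matrices and exchanging bases of $V_{ij}$ and $V_{ji}$. If $D\sim K_\Cc$, take these bases dual for $\Tr$, and on $V_{ii}$ exchange the two halves of a symplectic basis. Otherwise take the identity on $V_{ii}$.

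The solutions thus form a torsor under the group of bimodule automorphisms of $V$, required to preserve the pairing if $D\sim K_\Cc$. This group is a form of a product of general linear and symplectic groups, so it is smooth with connected fibres. By Lang's theorem and Hensel's lemma, the torsor has an $\Oo_F$-point.
\end{proof}

\begin{proof}[Proof of Proposition \ref{real}]
Transposition is a Galois-equivariant anti-equivalence of $\Qq\simeq\Tt$. An object of $\Tt$ is stable if and only if every non-zero morphism to it or from it is invertible. Indeed, a strictly semi-stable object has a non-zero, non-invertible map to its associated graded. So transposition preserves stability, and $E_v\mapsto E_{v^*}$ defines a bijection $\iota\colon T\to T$. If isomorphisms $u_\sigma\colon\sg v\to v$ have cocycle $c$, then the $(u_\sigma^*)^{-1}\colon\sg v^*\to v^*$ have cocycle $c^{-1}$. Hence $o\circ\iota=-o$.

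It remains to check the measure. Consider the complex
$$K_v=\big[\,R\xrightarrow{\ r\mapsto vr-rv\ }V\xrightarrow{\ dq_v\ }V^2\,\big]\otimes\Oo'.$$
The two inclusions and the derivative $dz_v$ map it to $(A\otimes\Oo',[\Theta+z(v),-])$. This is a map of complexes, by \eqref{telescope} and by differentiating Lemma \ref{quadratic}. It is a quasi-isomorphism modulo $\fm'$, hence a quasi-isomorphism by completeness. So the lattice \eqref{lattice} at $E_v$ is $\det K_v$.

Suppose that $E_v$ is stable. The map $q$ takes its values in $\ker\Tr\subset V^2$ (or in $V^2=0$), and the quasi-isomorphism shows that $dq_v$ maps onto this subspace over $F'$. So $\{q=0\}$ is an $F'$-manifold near $v$. The map $v\mapsto E_v$ from it to the moduli space is analytic, since $z$ is a power series. Its derivative is the projection of $\ker dq_v$ onto $H^1(K_v)\otimes F'$, so it is a submersion. Thus $E_v\mapsto E_{v^*}$ is $F'$-analytic. Being Galois-equivariant, it is $F$-analytic on $T$.

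Its derivative is induced by the isomorphism $(-*,*,*)\colon K_v\to K_{v^*}$. This isomorphism is defined over $\Oo'$, and it respects the trivialisations of $\HH^0$ and $\HH^2$ up to sign. So $\iota$ preserves the lattices \eqref{lattice}, and hence the measure.
\end{proof}

\appendix

\section{Fibre integrals that are not equal}\label{example}

We show that the conjugation in Theorem \ref{conjugate} cannot be removed. Take $n=3$ and $e=1$. Let $f\colon\Cc'\to\Cc$ be a cyclic \'etale triple cover attached to some $\gamma\neq1$ in $\Gamma$, with deck transformation $s$. Let $M$ be a line bundle of degree one on $\Cc'$.

For $\deg D$ large, there is a section $\phi$ of $M^{-1}\otimes s^*M\otimes f^*\Oo(D)$ whose divisor on $\Cc'_k$ is a single closed point $z$ with $s(z)\neq z$. Indeed, closed points of degree $3\deg D$ equidistribute among divisor classes by Chebotarev's theorem, and only $O(|k|^{\deg D})$ of them are fixed by $s$.

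The section $\phi$ gives a Higgs field $\theta$ on the degree one bundle $E=f_*M$, with $\theta^3=\Nm\phi$. The isomorphism $L_\gamma\otimes E\simeq E$ multiplies $\theta$ by a primitive cube root of unity. Hence $(E,\varpi^{1/3}\theta)$ defines an $F$-point of $Z_a$, where $a$ has the smooth spectral curve
$$Y\colon\ t^3=\varpi\Nm\phi.$$

Consider a closed point of $Y$. If its image in $\Cc$ specialises to $f(z)$, its residue degree over $F$ is divisible by $3$. Otherwise $\Nm\phi$ is a unit there, and its ramification index is divisible by $3$. So $\deg\Pic(Y)=3\ZZ$. As in the proof of Proposition \ref{duality}, some $x\in\PIC_Y(F)$ has $o(x)=\frac13$.

Choose $L$ with $L'=\Nm x$. Then both Hitchin fibres have rational points, and $e'\equiv1\bmod3$. By Lemmas \ref{integrand} and \ref{reciprocity}, the two integrands are the constants $\chi(\frac13)$ and $\chi(-\frac13)$.

\begin{thebibliography}{COW}
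\footnotesize

\bibitem[AHH]{AHH} J. Alper, D. Halpern-Leistner and J. Heinloth, \emph{Existence of moduli spaces for algebraic stacks}, Invent. Math. 234 (2023).

\bibitem[BNR]{BNR} A. Beauville, M. S. Narasimhan and S. Ramanan, \emph{Spectral curves and the generalised theta divisor}, J. Reine Angew. Math. 398 (1989).

\bibitem[COW]{COW} F. Carocci, G. Orecchia and D. Wyss, \emph{BPS invariants from $p$-adic integrals}, Compos. Math. 160 (2024), arXiv:2112.12103.

\bibitem[Dav]{Dav} B. Davison, \emph{Purity and 2-Calabi--Yau categories}, arXiv:2106.07692.

\bibitem[Del]{Del} P. Deligne, \emph{La formule de dualit\'e globale}, SGA 4, Expos\'e XVIII, Lecture Notes in Math. 305, Springer, 1973.

\bibitem[GM]{GM} W. Goldman and J. Millson, \emph{The deformation theory of representations of fundamental groups of compact K\"ahler manifolds}, Publ. Math. IH\'ES 67 (1988).

\bibitem[GP]{GP} L. Gratien and X. Pig\'e, \emph{The weighted fundamental lemma via $p$-adic integration}, arXiv:2612.33495.

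\bibitem[GWZ]{GWZ} M. Groechenig, D. Wyss and P. Ziegler, \emph{Mirror symmetry for moduli spaces of Higgs bundles via $p$-adic integration}, Invent. Math. 221 (2020).

\bibitem[HT]{HT} T. Hausel and M. Thaddeus, \emph{Mirror symmetry, Langlands duality, and the Hitchin system}, Invent. Math. 153 (2003).

\bibitem[Lic]{Lic} S. Lichtenbaum, \emph{Duality theorems for curves over $p$-adic fields}, Invent. Math. 7 (1969), 120--136.

\bibitem[Man]{Man} E. Maneval, \emph{Non-archimedean topological mirror symmetry for $\SLn$ and $\PGLn$ Higgs bundles}, arXiv:2507.02588.

\bibitem[MS]{MS} D. Maulik and J. Shen, \emph{Endoscopic decompositions and the Hausel--Thaddeus conjecture}, Forum Math. Pi 9 (2021).

\bibitem[Nit]{Nit} N. Nitsure, \emph{Moduli space of semistable pairs on a curve}, Proc. London Math. Soc. 62 (1991).

\bibitem[Sim]{Sim} C. Simpson, \emph{Moduli of representations of the fundamental group of a smooth projective variety II}, Publ. Math. IH\'ES 80 (1994).

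\bibitem[VW]{VW} C. Vafa and E. Witten, \emph{A strong coupling test of $S$-duality}, Nuclear Phys. B 431 (1994).

\bibitem[VdB]{VdB} M. Van den Bergh, \emph{Calabi--Yau algebras and superpotentials}, Selecta Math. 21 (2015), arXiv:1008.0599.

\end{thebibliography}

\end{document}
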